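\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Minimal $b\to s\tau^+\tau^-$ Rates Implied by $R(D^{(*)})$ and $B\to K^{(*)}\nu\bar\nu$: A General (SM)EFT Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauge invariance ties an excess in $R(D^{(*)})$ to large $b\to s\tau^+\tau^-$ rates. The latest predictions in terms of $R(D^{(*)})$ and $B\to K^{(*)}\nu\bar\nu$ assume real Wilson coefficients, left-handed tau currents and no scalar operators. We remove all three assumptions and find, in closed form, the smallest $B\to K^{(*)}\tau^+\tau^-$ branching ratios that dimension-6 semileptonic operators allow.

Take a left-handed $b\to c\tau\nu$ rate $17\%$ above the Standard Model, a non-hierarchical flavour structure and central values for the other inputs. The minimum over all vector operators is then $3.6\times10^{-5}$ for $B\to K\tau^+\tau^-$ and $2.7\times10^{-5}$ for $B\to K^*\tau^+\tau^-$. Scalar operators cannot push these below $7.9\times10^{-6}$ and $1.4\times10^{-5}$. In contrast, $B_s\to\tau^+\tau^-$ can be cancelled completely. We also show that the four known real solutions are isolated points of a two-dimensional allowed region, which we determine. Finally, the dependence on the New Physics scale in the existing formulas cancels, which removes a $14\%$ overestimate of the New Physics contribution.
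\end{abstract}

\section{Introduction}

The couplings of third-generation fermions are the least tested part of the flavour sector of the Standard Model (SM), and a natural place for New Physics (NP) to appear. The transition $b\to s\tau^+\tau^-$ is an extreme case. Its current limits at $90\%$ CL~\cite{LHCbBs,BelleK,LHCbKst},
\begin{equation}\label{eq:limits}
\begin{aligned}
\mathcal B(B_s\to\tau^+\tau^-)&<5.2\times10^{-3}\,,\\
\mathcal B(B^+\to K^+\tau^+\tau^-)&<5.6\times10^{-4}\,,\\
\mathcal B(B^0\to K^{*0}\tau^+\tau^-)&<2.5\times10^{-4}\,,
\end{aligned}
\end{equation}
are two to four orders of magnitude above the SM predictions.

Two sets of measurements suggest that this gap may not be empty. The ratios $R(D^{(*)})$ of tauonic to light-lepton $B\to D^{(*)}$ decays exceed their SM values~\cite{IKW}, and Belle~II finds an enhanced $B^+\to K^+\nu\bar\nu$ rate~\cite{BelleIInu}. In the SM Effective Field Theory (SMEFT), $SU(2)_L$ connects both to $b\to s\tau^+\tau^-$. The enhancement implied by $R(D^{(*)})$ was pointed out in Refs.~\cite{AGC15,Capdevila}, and the link to the neutrino modes was studied in Refs.~\cite{Buras,Bause,Allwicher}. Right-handed and scalar $b\to s\tau^+\tau^-$ operators have been considered in flavour-symmetric analyses~\cite{BIT}, in angular distributions~\cite{KD} and through their loop effects~\cite{RSS}.

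The work closest to ours is that of Balt\`a, Crivellin, Matias and Novoa-Brunet~\cite{BCMN}. Using the resonance treatment of Ref.~\cite{Res}, they express the $b\to s\tau^+\tau^-$ rates through $R(D^{(*)})$ and $\mathcal B(B\to K^{(*)}\nu\bar\nu)$. They find four solutions, which the tauonic modes can tell apart. Their Wilson coefficients are real, their tau currents are left-handed, and scalar operators are left out.

None of these restrictions follows from gauge invariance. Right-handed tau currents, for example, enter neither $b\to c\tau\nu$ nor $b\to s\nu\bar\nu$ at tree level, so they can be adjusted freely against the predicted signal. To interpret a future null result, one has to know how much of the signal can be removed in this way.

In this article we answer that question. In Section~\ref{sec:WET} we minimise the rates at fixed left-handed tau coupling. In Section~\ref{sec:SMEFT} we bound this coupling in the SMEFT, obtain our main result, Eq.~\eqref{eq:main}, and apply it to four scenarios. Section~\ref{sec:concl} contains our conclusions.

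\section{$b\to s\tau^+\tau^-$ Rates in the Weak Effective Theory}\label{sec:WET}

\subsection{Decomposition of the rates and hadronic input}

In the Weak Effective Theory (WET) we write the NP Lagrangian as $\mathcal N\sum_i C_i\mathcal O_i+{\rm h.c.}$, with
\begin{equation}
\mathcal N=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}\,,\qquad
\begin{aligned}
\mathcal O_{9(10)}&=[\bar s_L\gamma^\mu b_L][\bar\tau\gamma_\mu(\gamma_5)\tau]\,,\\
\mathcal O_{S(P)}&=[\bar s_Lb_R][\bar\tau(\gamma_5)\tau]\,.
\end{aligned}
\end{equation}
Primed operators have the opposite quark chiralities. Tensor operators do not arise at dimension 6~\cite{AGC14}. The $C_i$ are complex and contain only NP. We define $C_i^\pm=C_i\pm C_{i'}$ and $\zeta_A=-C_{10}^{\rm SM}=4.3$.

Let $s=q^2$ and $\beta^2=1-4m_\tau^2/s$. Integrated over angles, the standard distributions~\cite{BHP,ABBBSW} take the form
\begin{align}
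10^8\,\frac{d\mathcal B}{ds}={}&\beta\sum_i w_i\left[\frac{3-\beta^2}{2}\,\big|C_9^{p_i}+Y_i\big|^2+\beta^2\big|C_{10}^{p_i}-\zeta_A\big|^2\right]\nonumber\\
&+\beta\,w_t\left[\big|C_{10}^{p_t}-\zeta_A+g\,C_P^{p_t}\big|^2+\beta^2g^2\big|C_S^{p_t}\big|^2\right].\label{eq:diff}
\end{align}
The first line describes tau pairs with angular momentum $J=1$ and the second line those with $J=0$. For $B\to K$ there is one term in the sum, and $p_i=p_t=+$. For $B\to K^*$ the sum runs over $i=\perp,\parallel,0$, with $p_\perp=+$ and $p_\parallel=p_0=p_t=-$.

The weights $w_i(s),w_t(s)\ge0$ contain the form factors, and $g=s/[2m_\tau(m_b\mp m_s)]$ for $K$ and $K^*$, respectively. The functions $Y_i(s)$ collect $C_9^{\rm SM}$, the photon dipole and the non-local terms, including the $\psi(2S)$.

We work with CP-averaged rates and neglect $V_{ub}V_{us}^*$. The $Y_i$ then carry only strong phases, and the average of $|C+Y_i|^2$ is $|C|^2+2\,{\rm Re}\,C\,{\rm Re}\,Y_i+|Y_i|^2$. Without scalar operators, integrating over $s$ and completing the square gives
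\begin{equation}\label{eq:int}
10^8\,\mathcal B=B_0+\sum_\pm\left[a_\pm\big|C_9^\pm+\zeta_\pm\big|^2+b_\pm\big|C_{10}^\pm-\zeta_A\big|^2\right],
\end{equation}
with real $\zeta_\pm$. The constant $B_0$ is dominated by the $\psi(2S)$.

Because the $\zeta_\pm$ are real, results for real coefficients fix all constants in Eq.~\eqref{eq:int}. In the notation of Table~1 of Ref.~\cite{BCMN},
\begin{equation}
a_\pm=\frac{\alpha_3}{2}\pm\frac{\gamma_1}{4}\,,\qquad b_\pm=\frac{\alpha_4}{2}\pm\frac{\gamma_2}{4}\,,\qquad \zeta_\pm=\frac{\alpha_1\pm\beta_1}{4a_\pm}\,,
\end{equation}
and $B_0$ follows from the SM rate. For $B\to K$ only the plus combination is present, and we use $a_+=\alpha_3$, $b_+=\alpha_4$ directly.

The decay $B_s\to\tau^+\tau^-$ has the same form with only $b_-\neq0$, normalised to the SM value $7.73\times10^{-7}$~\cite{Bobeth}.\footnote{Our $B_s$ rate includes the effect of $\Delta\Gamma_s$ as in the SM. For complex coefficients, the time-integrated rate is this quantity times a factor between $(1-y_s)/(1+y_s)\approx0.88$ and $1$, where $y_s=\Delta\Gamma_s/2\Gamma_s$. Up to similar corrections, $B_s\to\phi\tau^+\tau^-$ can be treated like $B\to K^*\tau^+\tau^-$.} The values are listed in Table~\ref{tab:in}.

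\begin{table}[t]
\centering
\begin{tabular}{lc|cccc|ccc}
\hline
Mode & $\pm$ & $B_0$ & $a$ & $b$ & $\zeta$ & $\sigma$ & $h$ (vector) & $h$ (with scalars)\\
\hline
$K$ & $+$ & 170 & 0.31 & 0.62 & 3.39 & 3.85 & 0.827 & $\ge0.149$\\
$K^*$ & $+$ & 135 & 0.10 & 0.0125 & 2.75 & 3.53 & 0.044 & $0.044$\\
 & $-$ & & 0.53 & 0.1875 & 4.10 & 4.20 & 0.554 & $\ge0.250$\\
$B_s$ & $-$ & 0 & 0 & 4.18 & -- & -- & 0 & 0\\
\hline
\end{tabular}
\caption{Central values of the constants in Eqs.~\eqref{eq:int} and~\eqref{eq:WETmin}. The semileptonic rates are integrated from $s=4m_\tau^2$.}\label{tab:in}
\end{table}

\subsection{Minimal rates at fixed left-handed coupling}\label{sec:min}

The couplings to left- and right-handed taus are
\begin{equation}
L_\pm=\tfrac12\big(C_9^\pm-C_{10}^\pm\big)\,,\qquad U_\pm=\tfrac12\big(C_9^\pm+C_{10}^\pm\big)\,.
\end{equation}
Only $L_\pm$ are tied to the neutrino modes by $SU(2)_L$. We therefore fix them and minimise over everything else.

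Consider the vector operators first. We apply the identity
\begin{equation}\label{eq:id}
a|x|^2+b|y|^2=\frac{ab}{a+b}\,|x-y|^2+\frac{|ax+by|^2}{a+b}
\end{equation}
to $x=C_9^\pm+\zeta_\pm$ and $y=C_{10}^\pm-\zeta_A$. The difference $x-y=2L_\pm+\zeta_\pm+\zeta_A$ does not depend on $U_\pm$. The last term vanishes for $U=[(b-a)L+b\zeta_A-a\zeta]/(a+b)$. Since $U_+$ and $U_-$ are independent,
\begin{equation}\label{eq:WETmin}
\min\,10^8\,\mathcal B=B_0+\sum_\pm h_\pm\big|L_\pm+\sigma_\pm\big|^2,\qquad
h_\pm=\frac{4a_\pm b_\pm}{a_\pm+b_\pm}\,,\quad\sigma_\pm=\frac{\zeta_\pm+\zeta_A}{2}\,.
\end{equation}
For purely left-handed taus the coefficient of $|L_\pm|^2$ is $a_\pm+b_\pm$. For $L_+=L_-$, right-handed currents thus remove at most $11\%$ of the quadratic term in $B\to K\tau^+\tau^-$ and $28\%$ in $B\to K^*\tau^+\tau^-$. In $B_s\to\tau^+\tau^-$, where $a=0$, they can remove everything.

Scalar operators enter only the second line of Eq.~\eqref{eq:diff}. That line is smallest for $C_S^{p_t}=0$ and $C_P^{p_t}=-(C_{10}^{p_t}-\zeta_A)\,I_1/I_2$, where $I_j=\int ds\,\beta w_tg^j$. Its integral is then $(I_0-I_1^2/I_2)\,|C_{10}^{p_t}-\zeta_A|^2$. Hence Eq.~\eqref{eq:WETmin} remains the exact minimum after the replacement
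\begin{equation}\label{eq:bhat}
b_{p_t}\ \to\ \hat b=b^{(1)}+I_0-\frac{I_1^2}{I_2}\ \ge\ b^{(1)}\,,\qquad b^{(1)}=\sum_{p_i=p_t}\int ds\,\beta^3w_i\,.
\end{equation}
The inequality is Cauchy--Schwarz. It says that scalar operators can at best cancel the $J=0$ part of the rate.

The $J=1$ part $b^{(1)}$ can be bounded without a form factor parametrisation. With $\lambda$ the K\"all\'en function of $m_B^2$, $m_{K^{(*)}}^2$ and $s$, one has $\sum_{p_i=p_t}w_i\propto\lambda^{k/2}F(s)$, where
\begin{equation}
\begin{aligned}
K:&\quad k=3\,,\quad F=f_+^2\,,\\
K^*:&\quad k=1\,,\quad F=s\,(m_B+m_{K^*})^2A_1^2+32\,m_B^2m_{K^*}^2A_{12}^2\,.
\end{aligned}
\end{equation}
We assume only that $F$ does not decrease over the integration range. This is the behaviour expected from the $\bar bs$ poles and found in lattice and sum-rule fits~\cite{HPQCD,BSZ}.

Let $\langle\cdot\rangle$ be the average with weight $\lambda^{k/2}\beta(3-\beta^2)\,ds$, and let $\rho=2\beta^2/(3-\beta^2)$. Then $b^{(1)}/a_{p_t}=\langle\rho F\rangle/\langle F\rangle$. Both $\rho$ and $F$ are non-decreasing, so $[\rho(s)-\rho(s')][F(s)-F(s')]\ge0$. Averaging over $s$ and $s'$ gives Chebyshev's inequality $\langle\rho F\rangle\ge\langle\rho\rangle\langle F\rangle$. Therefore
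\begin{equation}\label{eq:rho}
\frac{\hat b}{a_{p_t}}\ge\langle\rho\rangle=\frac{2\,\overline{\beta^2}}{3-\overline{\beta^2}}\,,\qquad
\overline{\beta^2}=\frac{\int ds\,\lambda^{k/2}\beta^3}{\int ds\,\lambda^{k/2}\beta}\,.
\end{equation}

The right-hand side is pure phase space. We integrate from $4m_\tau^2=12.63\,{\rm GeV}^2$ to $22\,{\rm GeV}^2$ for $K$ and to $19\,{\rm GeV}^2$ for $K^*$, as in Ref.~\cite{BCMN}. Extending the range to the endpoint would only increase the result. This gives $\overline{\beta^2}=0.193$ and $0.190$, so that $\langle\rho\rangle>0.137$ and $0.134$. As $h$ increases with $b$, we have $h\ge4a\langle\rho\rangle/(1+\langle\rho\rangle)$, which yields the last column of Table~\ref{tab:in}. The plus combination in $B\to K^*$ has no $J=0$ term and is unaffected.

\section{SMEFT analysis and bounds from $b\to c\tau\nu$ and $b\to s\nu\bar\nu$}\label{sec:SMEFT}

We now bound $|L_\pm+\sigma_\pm|$ from below. Our setup is the following.
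\begin{itemize}
\item NP is heavy and is described by dimension-6 semileptonic four-fermion operators with arbitrary complex coefficients. The leptons belong to the third generation, except in Scenario~4. Lepton-flavour-universal effects are neglected.
\item We match at tree level at the electroweak scale. We neglect QED running below this scale and non-logarithmic electroweak corrections, both at the percent level, as well as the CKM phase $\beta_s\approx1^\circ$.
\item When we infer the left-handed charged current from $R(D^{(*)})$, we assume that the operators with a right-handed charm quark, $\mathcal O_{\ell equ}^{(1,3)}$, are absent.
\end{itemize}

\subsection{WET and observables}

\subsubsection{$B\to K^{(*)}\nu\bar\nu$}

The tau-neutrino Lagrangian, including the SM, is
\begin{equation}
\mathcal L=\mathcal N\,\big[C_L\,\bar s_L\gamma_\mu b_L+C_R\,\bar s_R\gamma_\mu b_R\big]\big[\bar\nu_\tau\gamma^\mu(1-\gamma_5)\nu_\tau\big]+{\rm h.c.}\,,
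\end{equation}
with $C_L^{\rm SM}=-c$ and $c=6.32$. Let $M_\pm=C_L\pm C_R$. The rates normalised to the SM are~\cite{Buras}
\begin{equation}
R_K^\nu=R_+\,,\qquad R_{K^*}^\nu=\Big(1-\frac\eta4\Big)R_++\frac\eta4\,R_-\,,\qquad R_\pm=\frac{2c^2+|M_\pm|^2}{3c^2}\,,
\end{equation}
with $\eta=3.33$. The two rates fix the moduli
\begin{equation}\label{eq:n}
n_\pm\equiv|M_\pm|=c\sqrt{3R_\pm-2}
\end{equation}
and leave both phases free. We use $R_K^\nu=2.93\pm0.90$ and $R_{K^*}^\nu<2.7$, as compiled in Ref.~\cite{BCMN}. The central value and the limit give $n_+=16.5$ and $n_-=15.4$.

\subsubsection{$b\to c\tau\nu$}

The relevant Lagrangian is
\begin{equation}
\mathcal L=-\frac{4G_F}{\sqrt2}V_{cb}\Big[(1+\epsilon_L)(\bar c_L\gamma_\mu b_L)(\bar\tau_L\gamma^\mu\nu_\tau)+\epsilon_S(\bar c_Lb_R)(\bar\tau_R\nu_\tau)\Big]+{\rm h.c.}
\end{equation}
Define $X=|1+\epsilon_L|^2$ and $X_{D^{(*)}}=R(D^{(*)})/R(D^{(*)})_{\rm SM}$. Eqs.~(2.3) and~(2.4) of Ref.~\cite{IKW} read
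\begin{equation}\label{eq:RD}
\begin{aligned}
X_D&=X+1.49\,{\rm Re}[(1+\epsilon_L)\epsilon_S^*]+1.01\,|\epsilon_S|^2\,,\\
X_{D^*}&=X+0.11\,{\rm Re}[(1+\epsilon_L)\epsilon_S^*]+0.04\,|\epsilon_S|^2\,.
\end{aligned}
\end{equation}
For $\epsilon_S=0$ both ratios equal $X$, and we adopt the benchmark $X=1.17$ of Ref.~\cite{BCMN}.

\subsection{Matching of the SMEFT onto the WET}

In the down-aligned basis, the vector operators are
\begin{align}
\mathcal L\supset{}&\Big[C^{(1)}_{23}\,\bar Q_2\gamma_\mu Q_3+C^{\ell d}_{23}\,\bar s_R\gamma_\mu b_R\Big]\big[\bar L_3\gamma^\mu L_3\big]
+\sum_iC^{(3)}_{i3}\big[\bar Q_i\gamma_\mu\sigma^IQ_3\big]\big[\bar L_3\gamma^\mu\sigma^IL_3\big]\nonumber\\
&+\Big[C^{qe}_{23}\,\bar Q_2\gamma_\mu Q_3+C^{ed}_{23}\,\bar s_R\gamma_\mu b_R\Big]\big[\bar\tau_R\gamma^\mu\tau_R\big]\,,
\end{align}
plus the Hermitian conjugates of the flavour-changing terms. All coefficients are defined at the electroweak scale. Expanding the doublets gives
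\begin{align}
L_\pm&=\frac{C^{(1)}_{23}+C^{(3)}_{23}\pm C^{\ell d}_{23}}{2\mathcal N}\,,&
M_\pm&=-c+\frac{C^{(1)}_{23}-C^{(3)}_{23}\pm C^{\ell d}_{23}}{2\mathcal N}\,,\nonumber\\
U_\pm&=\frac{C^{qe}_{23}\pm C^{ed}_{23}}{2\mathcal N}\,,&
\epsilon_L&=\epsilon_0-\frac{V_{cs}}{V_{cb}}\frac{C^{(3)}_{23}}{\sqrt2G_F}\,.\label{eq:match}
\end{align}
Here $\epsilon_0=-\big(C^{(3)}_{33}+C^{(3)}_{13}V_{cd}/V_{cb}\big)/(\sqrt2G_F)$ is the part of $\epsilon_L$ with no $b\to s$ counterpart. The map from the five coefficients $C_{23}$ to $(M_\pm,U_\pm,\epsilon_L)$ is invertible, so these five quantities can be chosen freely.

The two flavour components of $\mathcal O_{\ell edq}$ give $C_P=-C_S$ and $C_{P'}=C_{S'}$~\cite{AGC14}, that is, $C_P^\pm=-C_S^\mp$. For a given mode, $C_P^{p_t}$ and $C_S^{p_t}$ are therefore still independent, and the minimum found in Section~\ref{sec:min} can be reached in the SMEFT.

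Subtracting the first two relations in Eq.~\eqref{eq:match} gives
\begin{equation}\label{eq:su2}
L_\pm=\Omega\,(\epsilon_L-\epsilon_0)+c+M_\pm\,,\qquad
\Omega=-\frac{2\pi}{\alpha}\frac{V_{cb}}{V_{cs}V_{tb}V_{ts}^*}\approx870\,,
\end{equation}
for $\alpha=1/133$. This is the familiar $SU(2)_L$ relation~\cite{Capdevila,Bause}. It holds for any values of the coefficients at the electroweak scale, so running from the NP scale $\Lambda$ cannot modify it.

Scenarios 2 and 3 of Ref.~\cite{BCMN} instead divide its right-hand side by $1+\kappa$, with
\begin{equation}
\kappa=\frac{3\alpha}{4\pi\sin^2\theta_W}\log\frac{m_W^2}{\Lambda^2}\,,
\end{equation}
to account for a $W$ loop in $b\to s\nu\bar\nu$. To see how this factor cancels, take the $SU(2)_L$ vertex terms of the anomalous dimensions~\cite{AJMT},
\begin{equation}
16\pi^2\frac{dC^{(1)}}{d\log\mu}\supset9g_2^2C^{(3)}\,,\qquad
16\pi^2\frac{dC^{(3)}}{d\log\mu}\supset3g_2^2C^{(1)}-6g_2^2C^{(3)}\,.
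\end{equation}
For $C^{(1)}_{23}=C^{(3)}_{23}=C$ at $\Lambda$ and $C^{\ell d}_{23}=0$, they give
\begin{equation}
M_\pm+c=\kappa\,\frac{C}{\mathcal N}\,,\qquad
L_\pm=\Big(1+\frac\kappa2\Big)\frac{C}{\mathcal N}\,,\qquad
\Omega(\epsilon_L-\epsilon_0)=\Big(1-\frac\kappa2\Big)\frac{C}{\mathcal N}\,.
\end{equation}
The first logarithm is the one kept in Ref.~\cite{BCMN}. The other two are of the same order, and with them Eq.~\eqref{eq:su2} is restored. For $\Lambda=5$\,TeV one has $\kappa=-0.064$, so the rescaling overestimates the pure NP term in the rates by $14\%$.

\subsection{Phenomenological analysis}

Let $\epsilon_0$ be real for now. For any real offset $\sigma$ such that $A\equiv\Omega(1+\epsilon_0)-c-\sigma$ is positive, Eq.~\eqref{eq:su2} becomes
\begin{equation}\label{eq:geo}
L_\pm+\sigma=\Omega(1+\epsilon_L)-(A-M_\pm)\,.
\end{equation}
Applying the triangle inequality twice, we find
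\begin{equation}\label{eq:tri}
|L_\pm+\sigma|\ \ge\ \Omega\sqrt X-|A-M_\pm|\ \ge\ \Omega\sqrt X-A-n_\pm\ =\ \ell_\pm+\sigma\,,
\end{equation}
where
\begin{equation}\label{eq:ell}
\ell_\pm=\Omega\big(\sqrt X-1-\epsilon_0\big)+c\,\Big(1-\sqrt{3R_\pm-2}\Big)\,.
\end{equation}
At the point $1+\epsilon_L=\sqrt X$, $M_\pm=-n_\pm$, one has $L_\pm=\ell_\pm$. If $\ell_\pm\ge0$, this single point saturates Eq.~\eqref{eq:tri} for both signs and all $\sigma\ge0$.

Combining this with Eq.~\eqref{eq:WETmin} gives our main result:
\begin{equation}\label{eq:main}
\boxed{\;10^8\,\mathcal B(B\to K^{(*)}\tau^+\tau^-)\ \ge\ B_0+\sum_\pm h_\pm\,\big[\ell_\pm+\sigma_\pm\big]_+^2\;}
\end{equation}
with $[x]_+=\max(x,0)$. The bound holds for all phases and all right-handed currents. It also holds for all scalar coefficients if $h$ is evaluated with $\hat b$. For $\ell_\pm\ge0$ it is attained in each mode, so it cannot be improved at given $X$, $\epsilon_0$ and $R^\nu_{K^{(*)}}$.

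Table~\ref{tab:out} gives the numerical values. The bound decreases with $R_{K^*}^\nu$, so using the upper limit is conservative. The entries are central values and inherit the hadronic uncertainty of $a_\pm$ and $b_\pm$. As a guide to its size, the SM rates above the $\psi(2S)$ are uncertain by about $10\%$ for $K$ and $30$--$45\%$ for $K^*$~\cite{BCMN}.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{$X=1.17$} & \multicolumn{3}{c}{$X=1.098$}\\
Operators & $K$ & $K^*$ & $B_s$ & $K$ & $K^*$ & $B_s$\\
\hline
Left-handed tau currents & 4.0 & 3.7 & 18 & 1.3 & 1.2 & 5.6\\
All vector operators & 3.6 & 2.7 & 0 & 1.2 & 0.93 & 0\\
Vector and scalar operators & 0.79 & 1.4 & 0 & 0.35 & 0.52 & 0\\
\hline
\end{tabular}
\caption{Lower bounds on the $\tau^+\tau^-$ branching ratios in units of $10^{-5}$, rounded down, for $\epsilon_0=0$, $R_K^\nu=2.93$ and $R_{K^*}^\nu=2.7$. The two values of $X$ give $(\ell_+,\ell_-)=(60.9,\,61.9)$ and $(31.5,\,32.5)$. The first two rows are attained. The last row uses Eq.~\eqref{eq:rho} and lies below the exact minimum.}\label{tab:out}
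\end{table}

\subsubsection{Scenario 1: left-handed tau currents with arbitrary phases}

Here $U_\pm=0$ and the scalar coefficients vanish. Applying Eq.~\eqref{eq:tri} to each term of Eq.~\eqref{eq:int} shows that, for $\ell_\pm\ge0$, all rates are smallest at $C_9^\pm=-C_{10}^\pm=\ell_\pm$. This is the constructive real solution of Ref.~\cite{BCMN} without the factor $1/(1+\kappa)$. It gives the first row of Table~\ref{tab:out}.

We can also find the whole allowed region. Define
\begin{equation}
T_+=\sqrt{\frac{10^8\,\mathcal B(B\to K\tau^+\tau^-)-170}{0.93}}\,,\qquad
T_-=\sqrt{\frac{10^8\,\mathcal B(B_s\to\tau^+\tau^-)}{4.18}}\,.
\end{equation}
By Eq.~\eqref{eq:int}, these equal $|L_++4.0|$ and $|L_-+4.3|$. We use the common offset $\sigma=4.15$, which changes them by at most $0.15$.

Then $T_\pm=|Z+M_\pm|$ with $Z=\Omega(1+\epsilon_L)-A$. As the phase of $1+\epsilon_L$ varies, $|Z|$ covers the interval $[d,d']$, where $d=\Omega\sqrt X-A$ and $d'=\Omega\sqrt X+A$. Assume $d\ge n_\pm$, which holds for both benchmarks. At fixed $Z$, the phases of $M_\pm$ let $T_\pm$ cover $[\,|Z|-n_\pm,\,|Z|+n_\pm]$ independently.

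A pair $(T_+,T_-)$ is therefore allowed exactly when the three intervals $[d,d']$ and $[T_\pm-n_\pm,\,T_\pm+n_\pm]$ have a common point. Intervals have a common point if and only if they intersect pairwise. The allowed region is thus
\begin{equation}\label{eq:region}
d-n_\pm\le T_\pm\le d'+n_\pm\,,\qquad |T_+-T_-|\le n_++n_-\,.
\end{equation}
The upper ends $d'+n_\pm\approx1800$ are far above the limits in Eq.~\eqref{eq:limits}.

The four real solutions have $T_+=d\pm n_+$ and $T_-=d\pm n_-$, with independent signs. Three of them are corners of this region. The fourth, in which NP overcompensates the SM in both neutrino amplitudes, lies in its interior.

This affects how the solutions can be distinguished. Take $n_+=n_-=n$, constructive interference $M_\pm=-n$, and $1+\epsilon_L=\sqrt X\,e^{i\phi}$. Eq.~\eqref{eq:geo} gives
\begin{equation}
T_\pm^2=(d-n)^2+4\,\Omega\sqrt X\,(A+n)\sin^2\frac\phi2\,.
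\end{equation}
This equals the overcompensating value $(d+n)^2$ when $\sin^2(\phi/2)=dn/[\Omega\sqrt X(A+n)]$. For $X=1.17$, $\epsilon_0=0$ and $R_K^\nu=R_{K^*}^\nu=2.7$, the required phase is only $\phi=4.5^\circ$. It is invisible in $b\to c\tau\nu$ decays, and the corresponding $|\epsilon_L|=0.12$ satisfies the mono-tau bound $|\epsilon_L|<0.32$ quoted in Ref.~\cite{IKW}.

Large tauonic rates therefore cannot establish overcompensation. Small rates can still exclude it: for $M_\pm=+n_\pm$, the first inequality in Eq.~\eqref{eq:tri} raises $\ell_\pm$ by $2n_\pm$. This remains true in all the scenarios below.

The relation $L_+-L_-=M_+-M_-$ also gives an upper bound that is independent of $\epsilon_L$ and $\epsilon_0$. For $R_K^\nu<4.1$ (one-sided $90\%$) and $R_{K^*}^\nu<2.7$, Eq.~\eqref{eq:n} gives $|L_+-L_-|\le n_++n_-<34.8$. All offsets in Eq.~\eqref{eq:int} lie in $[2.75,4.3]$. Let $u$ be the minimum of $|L_++\sigma|$ over this interval. The limit on $B\to K^*\tau^+\tau^-$ requires
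\begin{equation}
135+0.1125\,u^2+0.7175\,[u-34.8]_+^2<2.5\times10^4\,,
\end{equation}
so that $u<203$. Hence
\begin{equation}
\mathcal B(B^+\to K^+\tau^+\tau^-)\le\big[170+0.93\,(u+1.55)^2\big]\times10^{-8}<4.0\times10^{-4}\,.
\end{equation}
This is below the direct limit in Eq.~\eqref{eq:limits}. It combines separate limits with central hadronic input, so we assign it no confidence level.

\subsubsection{Scenario 2: all vector operators}

With $U_\pm$ free, we still have $X=X_D=X_{D^*}$. Eq.~\eqref{eq:main} gives the second row of Table~\ref{tab:out}. The semileptonic predictions survive almost intact, while the one for $B_s\to\tau^+\tau^-$ is lost.

Cancelling $B_s\to\tau^+\tau^-$, however, increases the minimal $B\to K^*\tau^+\tau^-$ rate. The leptonic rate now measures $T_-=|C_{10}^--\zeta_A|$, and the triangle inequality gives $|C_9^-+\zeta_-|\ge2|L_-+\sigma_-|-T_-$. Inserting this and Eq.~\eqref{eq:tri} in Eq.~\eqref{eq:int}, we obtain for $\ell_\pm\ge0$
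\begin{align}
10^8\,\mathcal B(B\to K^*\tau^+\tau^-)\ \ge{}&\ B_0+h_+(\ell_++\sigma_+)^2+b_-T_-^2\nonumber\\
&+a_-\big[2(\ell_-+\sigma_-)-T_-\big]_+^2\,.
\end{align}
For $T_-\le2(\ell_-+\sigma_-)$ this is attained by $L_\pm=\ell_\pm$, $C_{10}^--\zeta_A=-T_-$ and the optimal $U_+$.

For $X=1.17$ and $\epsilon_0=0$, a vanishing $B_s\to\tau^+\tau^-$ rate requires $\mathcal B(B\to K^*\tau^+\tau^-)\ge9.5\times10^{-5}$. This is within a factor of three of the LHCb limit.

\subsubsection{Scenario 3: vector and scalar operators}

At fixed $X$, the last column of Table~\ref{tab:in} gives the third row of Table~\ref{tab:out}. Since $\mathcal O_{\ell edq}$ also generates $\epsilon_S$, we can no longer identify $X$ with $X_{D^{(*)}}$.

We can still bound $X$ by combining the two ratios so that the interference term drops out, in the spirit of the $b\to c\tau\nu$ sum rule of Ref.~\cite{Blanke}. With $r=0.11/1.49$, Eq.~\eqref{eq:RD} gives
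\begin{equation}
X_{D^*}-rX_D=(1-r)X-0.035\,|\epsilon_S|^2\,.
\end{equation}
The last term is never positive. Therefore, for any complex $\epsilon_S$,
\begin{equation}\label{eq:Xmin}
X\ \ge\ X_{D^*}-\frac{r}{1-r}\,(X_D-X_{D^*})\,,\qquad \frac{r}{1-r}=0.080\,.
\end{equation}
The averages used in Ref.~\cite{BCMN} are $X_D=0.358/0.296$ and $X_{D^*}=0.281/0.254$, which give $X\ge1.098$. As Eq.~\eqref{eq:main} increases with $X$, it follows for $\epsilon_0=0$ that
\begin{equation}
\mathcal B(B\to K\tau^+\tau^-)\ge3.5\times10^{-6}\,,\qquad
\mathcal B(B\to K^*\tau^+\tau^-)\ge5.2\times10^{-6}\,,
\end{equation}
however the excess is shared between vector and scalar operators. After subtracting $B_0$, the $K^*$ bound is about 30 times the corresponding SM value.

We do not claim that these two values are attained. Moreover, the right-hand side of Eq.~\eqref{eq:Xmin} has an uncertainty of about $0.05$. Present data thus support this most general bound only at about the $2\sigma$ level.

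\subsubsection{Scenario 4: general flavour structure}

A hierarchical quark flavour structure enters only through $\epsilon_0$. A real $\epsilon_0$ is already included exactly in Eq.~\eqref{eq:ell}. For example, $\epsilon_0=0.034$ turns the left half of Table~\ref{tab:out} into the right half. If $\epsilon_0$ is complex, then $|A|\le\Omega(1+|\epsilon_0|)-c-\sigma$, and Eq.~\eqref{eq:main} holds with $\epsilon_0$ replaced by $|\epsilon_0|$.

Lepton flavour violation involving the third generation adds non-negative terms to $R_\pm$. Then $|M_\pm|\le n_\pm$, which is all that Eq.~\eqref{eq:tri} needs. The charged-current rates receive incoherent contributions from $b\to c\tau\nu_{e,\mu}$. The derivation of Eq.~\eqref{eq:Xmin} applies to each neutrino flavour separately. The value of $X$ inferred from data must therefore be reduced by $|\epsilon_L^{e}|^2+|\epsilon_L^{\mu}|^2$, where $\epsilon_L^{e,\mu}$ are the left-handed couplings to these neutrinos.

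With flavour-conserving lepton couplings, there are two ways to explain $R(D^{(*)})$ without enhancing $b\to s\tau^+\tau^-$. One is $\epsilon_0\simeq\epsilon_L$. The other uses $\mathcal O^{(1,3)}_{\ell equ}$, which can produce the excess with $X=1$~\cite{IKW}. Neither contributes to $b\to s\tau^+\tau^-$ at tree level, so gauge invariance alone cannot exclude them. They have to be tested elsewhere, for instance in high-$p_T$ searches~\cite{BCMN,IKW} and in the universality of tau decays~\cite{FPP}.

\section{Conclusions}\label{sec:concl}

We have determined how small the $b\to s\tau^+\tau^-$ rates can be, given the left-handed $b\to c\tau\nu$ rate and the two $B\to K^{(*)}\nu\bar\nu$ rates. The result, Eq.~\eqref{eq:main}, covers complex coefficients, right-handed tau currents and scalar operators. It does not depend on the NP scale.

The enhancement of $B\to K^{(*)}\tau^+\tau^-$ survives all of these, because vector and axial tau currents add incoherently and scalar operators do not affect tau pairs with $J=1$. The enhancement of $B_s\to\tau^+\tau^-$ does not survive. With vector operators, however, removing it forces $B\to K^*\tau^+\tau^-$ close to its current limit. Once phases are allowed, the tauonic rates can exclude an overcompensation of the SM in the neutrino modes, but cannot establish it.

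These bounds give the searches a definite target. For central inputs and $\epsilon_0=0$, a limit on $\mathcal B(B\to K^*\tau^+\tau^-)$ below $2.7\times10^{-5}$ would exclude every tauonic vector-operator explanation of a $17\%$ excess in $R(D^{(*)})$. This is about one order of magnitude beyond the present LHCb limit.

\begin{thebibliography}{99}
\bibitem{LHCbBs} LHCb Collaboration, arXiv:1703.02508.
\bibitem{BelleK} Belle and Belle~II Collaborations, arXiv:2603.24437.
\bibitem{LHCbKst} LHCb Collaboration, Phys.\ Rev.\ Lett.\ 136 (2026) 181802, arXiv:2510.13716.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{BelleIInu} Belle~II Collaboration, arXiv:2311.14647.
\bibitem{AGC15} R.~Alonso, B.~Grinstein and J.~Martin Camalich, arXiv:1505.05164.
\bibitem{Capdevila} B.~Capdevila, A.~Crivellin, S.~Descotes-Genon, L.~Hofer and J.~Matias, arXiv:1712.01919.
\bibitem{Buras} A.~J.~Buras, J.~Girrbach-Noe, C.~Niehoff and D.~M.~Straub, arXiv:1409.4557.
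\bibitem{Bause} R.~Bause, H.~Gisbert, M.~Golz and G.~Hiller, arXiv:2109.01675.
\bibitem{Allwicher} L.~Allwicher, D.~Be\v{c}irevi\'c, G.~Piazza, S.~Rosauro-Alcaraz and O.~Sumensari, arXiv:2309.02246.
\bibitem{BIT} M.~Bordone, G.~Isidori and S.~Trifinopoulos, arXiv:1702.07238.
\bibitem{KD} S.~Karmakar and A.~Dighe, arXiv:2408.13069.
\bibitem{RSS} S.~Renner, B.~Smith and D.~Sutherland, arXiv:2507.18689.
\bibitem{BCMN} G.~Balt\`a, A.~Crivellin, J.~Matias and M.~Novoa-Brunet, arXiv:2609.40072.
\bibitem{Res} G.~Balt\`a, A.~Crivellin, R.~Escribano, J.~Matias and M.~Novoa-Brunet, arXiv:2605.21291.
\bibitem{AGC14} R.~Alonso, B.~Grinstein and J.~Martin Camalich, arXiv:1407.7044.
\bibitem{BHP} C.~Bobeth, G.~Hiller and G.~Piranishvili, arXiv:0709.4174.
\bibitem{ABBBSW} W.~Altmannshofer et al., arXiv:0811.1214.
\bibitem{Bobeth} C.~Bobeth et al., arXiv:1311.0903.
\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, arXiv:2207.12468.
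\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, arXiv:1503.05534.
\bibitem{AJMT} R.~Alonso, E.~E.~Jenkins, A.~V.~Manohar and M.~Trott, arXiv:1312.2014.
\bibitem{Blanke} M.~Blanke et al., arXiv:1811.09603.
\bibitem{FPP} F.~Feruglio, P.~Paradisi and A.~Pattori, arXiv:1606.00524.
\end{thebibliography}

\end{document}
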